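\documentclass[amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Transmission coefficient of anomalous tunneling from collective-mode frequencies of a trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Phonons of a Bose-Einstein condensate (BEC) cross a barrier without reflection in the low-energy limit. The experimental evidence for this anomalous tunneling is indirect. It rests on a numerical observation: two collective modes merge at about the barrier height at which the transmission coefficient is one half. We replace this observation by formulas that give the transmission coefficient from the mode frequencies. We prove them from the Bogoliubov equations for a harmonically trapped quasi-one-dimensional BEC in the Thomas-Fermi limit. Each low-lying odd mode determines the transmission at its own energy through a function that does not depend on the barrier, with an error uniform from transparent to opaque barriers. At any fixed energy, the transmission is the squared sine of a ratio formed from three neighboring frequencies. It follows that merging coincides with half transmission at fixed energy, whereas the lowest doublet merges at a transmission between $16/41$ and $8/17$. We also prove the inequality between merging heights that was tested in the experiment.
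\end{abstract}

\maketitle

\section{Introduction.}

Collective-mode frequencies are among the most accessible observables of a trapped Bose-Einstein condensate (BEC). Scattering amplitudes of its excitations are much harder to measure, because a long-wavelength phonon extends over the whole cloud. It is therefore useful to know when the former determine the latter.

A case of particular interest is anomalous tunneling, the perfect transmission of Bogoliubov excitations through a barrier at zero energy~\cite{Kovrizhin,Kagan}. It was established for general symmetric barriers in Ref.~\cite{Kato}. Fujii \emph{et al.} recently derived it from an effective field theory, along with the $k^2$ term of the reflection coefficient~\cite{Fujii}. Its connection to collective modes goes back to Danshita \emph{et al.}~\cite{Danshita}, who obtained a quantization condition for a $\delta$-function barrier in a box and treated a harmonic trap numerically.

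Kagamihara \emph{et al.}~\cite{Kagamihara} used this connection in an experiment on the Oqtant platform. They defined the merging height $V_{{\rm m},i}$ as the barrier height at which the splitting of the $i$th even-odd doublet is halved. They found numerically that the merging points lie near the curve on which the transmission coefficient is $1/2$, and they measured $V_{{\rm m},0}>V_{{\rm m},1}$. This is indirect evidence of anomalous tunneling. It does not give the transmission as a function of the measured frequencies, and it leaves open how accurate the coincidence is.

In this paper, we settle both points in the Thomas-Fermi (TF) limit, for a class of models that contains the nonlinearity, trap, and barrier of Ref.~\cite{Kagamihara}. We first show that the entire low-energy transmission peak is controlled by one length, uniformly in the barrier height. We then show that the same length controls the low-lying modes. Eliminating it expresses the transmission through a single frequency. Finally, we prove a three-frequency formula that holds at any fixed energy. The barrier enters as a term of the Gross-Pitaevskii (GP) equation and may be far higher than the chemical potential; no local-density or two-mode approximation is assumed.

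\section{Results}

\subsection{Tunneling problem}

We measure the chemical potential $\mu$ from the transverse zero-point energy and set $\hbar=2m=\mu=1$. The static GP equation is
\begin{equation}
-\psi''+P\psi=0,\qquad P=\frac{z^2}{R^2}+V(z)+F(n)-1,\qquad n=\psi^2,\quad \psi>0.
\label{GP}
\end{equation}
Here $R=2\mu/\hbar\omega_z$ is the TF radius in healing lengths, and the TF limit is $R\to\infty$. The function $F$ is smooth on $[0,\infty)$, with $F(0)=0$, $F'>0$, and $F(n_0)=1$ for some $n_0$. After a rescaling of $n$, the usual cubic equation has $F=n$. The quasi-1D equation~\cite{Gerbier,Mateo} used in Ref.~\cite{Kagamihara} has
\begin{equation}
F(n)=\sqrt{r^2+n}-r,\qquad r=\hbar\omega_\perp/\mu .
\label{q1D}
\end{equation}

We say that a barrier $V$ has \emph{range} $b$ if it is $C^1$, even, nonincreasing for $z\ge0$, vanishes at infinity, and obeys $|V'(z)|\le z^{-3}$ for $z\ge b$. Its height is unrestricted. The Gaussian $V_0e^{-z^2/2\sigma^2}$ has range $b\ge2\sigma$ whenever $V_0\le\sigma^2b^{-4}e^{b^2/2\sigma^2}$.

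In terms of $S=u+v$ and $G=u-v$, the Bogoliubov equations are
\begin{equation}
-S''+PS=\ve G,\qquad -G''+(P+W)G=\ve S,\qquad W=2nF'(n).
\label{BdG}
\end{equation}
For finite $R$, we label the even energies $\ve_0=0,\ve_2,\ldots$ and the odd energies $\ve_1,\ve_3,\ldots$ in increasing order. The tunneling problem is the case $R=\infty$, with density $n_\infty(z)\to n_0$. There $\ve^2=k^2(k^2+c^2)$, where $c^2=2n_0F'(n_0)$, and we write $\cT(\ve)$ for the transmission amplitude. We define
\begin{equation}
\ell=\int_{-\infty}^{\infty}\left(\frac{n_0}{n_\infty(z)}-1\right)dz .
\end{equation}
Integrals of $1/n$ are familiar from the superfluid fraction~\cite{Leggett} and the Josephson coupling~\cite{Zapata}.

\begin{proposition}
There are constants $b_0$ and $C$, depending only on $F$, such that for every barrier of range $b\ge b_0$ and every $\ve>0$,
\begin{equation}
\left|\cT(\ve)-\frac{1}{1-ik\ell/2}\right|\le Ckb^3 .
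\label{Lorentz}
\end{equation}
\end{proposition}

Lorentzian peaks are known for special barriers~\cite{Kagan,Danshita}. The point of Eq.~\eqref{Lorentz} is that the error does not contain $\ell$, which is exponentially large for a high barrier. It therefore covers $k\ell\gtrsim1$, where an expansion in $k$ fails. In particular, for $\ell\gg b^3$ the lowest energy with $|\cT|^2=1/2$ is $\Delta\ve_{\rm L}=(2c/\ell)[1+O(b^3/\ell)]$.

\subsection{Low-lying collective modes}

Let $x=z/R$. The barrier-free TF density $\bar n(x)$ is defined by $F(\bar n)=\max(1-x^2,0)$, and we put $\bar\kappa=1/[2F'(\bar n)]$. Let $\Theta$ solve the hydrodynamic equation~\cite{Stringari}
\begin{equation}
-(\bar n\Theta')'=\Omega^2\bar\kappa\Theta\quad(0<x<1),\qquad \Theta\ \text{regular at }x=1,\quad\Theta(1)=1,
\label{hydro}
\end{equation}
and define
\begin{equation}
h(\Omega)=\frac{\Theta(0)}{\Theta'(0)},\qquad Z(\Omega)=\frac{\Omega\,h(\Omega)}{c}.
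\end{equation}
These functions do not depend on the barrier. The poles of $h$ are the even hydrodynamic frequencies $0=\Omega_0<\Omega_2<\cdots$. For $\beta\ge0$, let $\Omega_{2i+1}(\beta)$ be the unique root of $h(\Omega)=\beta$ between $\Omega_{2i}$ and $\Omega_{2i+2}$. The dipole solution $\Theta=x$ gives $\Omega_1(0)=2$.

\begin{theorem}
Fix $F$ and $i\ge0$. Put $\delta=R^{-1/4}$ and $\beta=\ell/2R$. As $R\to\infty$, uniformly over all barriers of range $R^{1/4}$,
\begin{gather}
R\ve_{2i}=\Omega_{2i}\,[1+O(\delta)],\qquad R\ve_{2i+1}=\Omega_{2i+1}(\beta)\,[1+O(\delta)],
\label{spectrum}\\
|\cT(\ve_{2i+1})|^2=\frac{1}{1+Z(R\ve_{2i+1})^2}+O(\delta).
\label{main1}
\end{gather}
\end{theorem}

Since $R\ve=2\ve/\hbar\omega_z$, Eq.~\eqref{main1} converts a measured frequency ratio into a transmission coefficient. The height and shape of the barrier need not be known. The error in Eq.~\eqref{spectrum} is relative, so the formula remains accurate in the Josephson regime, where $\ve_1$ can be exponentially small. Convergence to the hydrodynamic spectrum was proved in Ref.~\cite{Gallo} for a barrier-free model in which $\psi$ is replaced by its TF profile.

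For $F=n$, $\Theta$ is the Legendre function $P_\nu$ with $\nu(\nu+1)=2(\ve/\hbar\omega_z)^2$. Its values at the origin give
\begin{equation}
h=\frac12\left[\frac{\Gamma\big((\nu+1)/2\big)}{\Gamma(\nu/2+1)}\right]^2\cot\frac{\pi\nu}{2},\qquad Z=\sqrt{\nu(\nu+1)}\;h .
\label{Legendre}
\end{equation}
For the nonlinearity~\eqref{q1D} with any $r>0$, the lowest mode obeys (Supplementary Note 2)
\begin{equation}
\frac{1}{\sqrt2}\,\frac{1-t^2}{t}<Z(2t)<\frac34\,\frac{1-t^2}{t\,(1-2t^2/5)},\qquad t=\frac{\ve_1}{\hbar\omega_z}\in(0,1).
\label{Zbounds}
\end{equation}

\subsection{Merging barrier heights}

Following Ref.~\cite{Kagamihara}, consider a Gaussian barrier of fixed width and the normalized splitting
\begin{equation}
s_i=\frac{\ve_{2i+1}(V_0)-\ve_{2i}(V_0)}{\ve_{2i+1}(0)-\ve_{2i}(0)} .
\end{equation}
A merging height $V_{{\rm m},i}$ is a solution of $s_i=1/2$ among the heights for which the barrier has range $R^{1/4}$. Put $\Omega_i^*=[\Omega_{2i}+\Omega_{2i+1}(0)]/2$ and $Z_i=Z(\Omega_i^*)$.

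\begin{corollary}
For fixed $i$ and large $R$, merging heights exist, and at each of them
\begin{equation}
\frac{\ve_{2i+1}}{\Delta\ve_{\rm L}}=Z_i+O(\delta),\qquad |\cT(\ve_{2i+1})|^2=\frac1{1+Z_i^2}+O(\delta).
\label{merge}
\end{equation}
For the nonlinearity~\eqref{q1D} with any fixed $r>0$, we have $V_{{\rm m},0}>V_{{\rm m},1}$ for large $R$, and
\begin{equation}
\frac{16}{41}<\frac{1}{1+Z_0^2}<\frac{8}{17}.
\label{window}
\end{equation}
For $F=n$ and each $i$, we have $V_{{\rm m},i}>V_{{\rm m},i+1}$ for large $R$.
\end{corollary}

Thus the inequality measured in Ref.~\cite{Kagamihara} holds in the TF limit of their model. The lowest merging point, however, does not approach the halfwidth curve. It stays above $\Delta\ve_{\rm L}$ by a factor between $3\sqrt2/4$ and $5/4$.

\subsection{Collective modes at fixed energy}

At energies comparable to $\mu$, hydrodynamics and the Lorentzian both fail. The frequencies nevertheless determine the transmission.

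\begin{theorem}
Let $R\to\infty$ along a sequence of barriers that have a common range and converge uniformly to a barrier $V$. Choose $i=i(R)$ so that $\ve_{2i}\to E\in(0,\infty)$. Then the transmission coefficient of $V$ is
\begin{equation}
|\cT(E)|^2=\lim\,\sin^2\!\left(\pi\,\frac{\ve_{2i+1}-\ve_{2i}}{\ve_{2i+2}-\ve_{2i}}\right)=\lim\,\sin^2\frac{\pi s_i}{2},
\label{main2}
\end{equation}
where $s_i$ is the splitting divided by its barrier-free value.
\end{theorem}

Setting $s_i=1/2$ gives $|\cT|^2=1/2$. Every limit point of merging points with finite height and positive energy therefore lies exactly on the halfwidth curve. This applies both to the low-energy branch and to the high-energy branch $\Delta\ve_{\rm H}$ of Ref.~\cite{Kagamihara}. For a $\delta$-function barrier in a box, a relation like Eq.~\eqref{main2} can be read off from the quantization condition of Ref.~\cite{Danshita}. Here the barrier is general, and the excitation travels through an inhomogeneous cloud and across its edge.

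\section{Discussion}

We showed that the collective modes of a harmonically trapped BEC determine the transmission coefficient of its central barrier in the TF limit. This explains the coincidence found in Ref.~\cite{Kagamihara}, identifies the regime in which it is exact, and gives its correction for the low doublets. Equations~\eqref{main1} and \eqref{main2} apply at barrier heights other than the merging height as well. Moreover, $\ve_1$ and $\ve_3$ measured at one barrier must give the same value of $h$, to leading order when $\beta$ is bounded. This tests the Lorentzian line shape without a calibration of the barrier.

The results have limits. They concern the zero-temperature quasi-1D GP equation, and we have not made the error constants explicit. The Oqtant parameters correspond to $R\approx49$, where $R^{-1/4}$ is not small. We thus claim no numerical error bar for that experiment, and we do not explain the deviation of its lowest mode from theory. The intermediate range $\hbar\omega_z\ll\ve\ll\mu$ is not covered uniformly. For the nonlinearity~\eqref{q1D}, we have ordered only the first two merging heights. Corrections in $1/R$ and thermal effects are natural next steps.

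\section{Methods}

Below, $C$ denotes positive constants independent of $R$ and of the barrier, and $L=4b$ unless stated otherwise. We write $n_R$ for the density in the trap. The following lemma is proved in Supplementary Note 1.

\begin{lemma}
Let $V$ have range $b\ge b_0$, and let $b^4\le R\le\infty$.

(a) For $z\ge2b$, $|n_R(z)-\bar n(z/R)|\le Cd^{-2}$, where $d=\min\{z,\ |z-R|+R^{1/3}\}$.

(b) $n_\infty$ is nondecreasing for $z\ge0$, and $n_R$ is nonincreasing for $z\ge3R/4$.

(c) If $b=R^{1/4}$, then $1-CR^{-1/2}\le n_R/n_\infty\le1$ on $[0,L]$.
\end{lemma}

\subsection{Analysis of the transmission coefficient}
\label{sec:scatt}

Here $n=n_\infty$ and $q^2=k^2+c^2$. With $Y=(S,G)$, Eq.~\eqref{BdG} reads
\begin{equation}
Y''=\cV Y,\qquad \cV=\begin{pmatrix}P&-\ve\\-\ve&P+W\end{pmatrix}.
\end{equation}
By Lemma 1(a), $\cV$ differs at infinity by an integrable term from a constant matrix. That matrix has eigenvalues $-k^2$ and $q^2$, with unit eigenvectors $e_-$ and $e_+$. Levinson's theorem~\cite{CL} gives a basis of solutions asymptotic, together with their derivatives, to $e^{\pm ikz}e_-$ and $e^{\pm qz}e_+$.

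Put $S=\psi\theta$, $G=\ve\psi\phi$, and $H=-n^{-1}\partial_z n\partial_z$. Then
\begin{equation}
H\theta=\ve^2\phi,\qquad (H+W)\phi=\theta .
\label{thetaphi}
\end{equation}
As in Ref.~\cite{LN}, this system preserves the nonnegativity of $(\theta,n\theta',-\phi,-n\phi')$ as $z$ increases. Start from $\theta=-\phi=1$ with zero slopes, or from $\theta'=-\phi'=1$ with zero values. In both cases $\theta$ is unbounded. Each parity therefore has an exponentially growing solution and, up to a factor, exactly one bounded solution.

The bounded solution is not purely evanescent. Otherwise its Wronskian $Y_1\cdot Y_2'-Y_1'\cdot Y_2$ with the growing one would be nonzero, whereas this constant vanishes at $z=0$. We may thus normalize it as $Y\simeq\sin(kz+\alpha_\pm)e_-$, with $+$ for even and $-$ for odd parity. Combining the two into a wave incident from the left gives
\begin{equation}
\cT=\tfrac12\left(e^{2i\alpha_-}-e^{2i\alpha_+}\right),\qquad |\cT|^2=\sin^2(\alpha_+-\alpha_-).
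\label{phases}
\end{equation}

We now prove Proposition 1. We may assume that $\delta_1=kL^3$ is small, since otherwise the claim is trivial. Take a bounded solution of either parity, and put $M=\sup|\theta|$.

First we bound $\phi$. Let $\tau=2L^2(1+e^{-z^2/L^2})$. Since $n'\tau'\le0$, we have $H\tau\ge-\tau''$. For $|z|\le L/2$, $-\tau''\ge1$. For $|z|\ge L/2$, $-\tau''\ge-2$ and $W\ge1/C$. Hence $(H+W)\tau\ge1$ everywhere if $b_0$ is large. At infinity, $\phi-\theta/q^2\to0$, so the maximum principle gives
\begin{equation}
|\phi|\le M\tau\le4L^2M .
\end{equation}

Next, the function $w=q^2\phi-\theta$ satisfies
\begin{equation}
H\theta=k^2(\theta+w),\qquad (H+q^2)w=q^2(c^2-W)\phi,
\end{equation}
and $w,w'\to0$ at infinity. Multiply the second equation by $n\,{\rm sgn}\,w$ and integrate over $z>0$. The derivative term is nonnegative. Since $\int_0^\infty|n-n_0|\,dz\le CL$, we obtain
\begin{equation}
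\int_0^\infty n|w|\,dz\le\int_0^\infty n|c^2-W||\phi|\,dz\le CL^3M .
\end{equation}

Let $\Pi=n\theta'/(n_0k)$, so that $\theta'=k(n_0/n)\Pi$ and $\Pi'=-k(n/n_0)(\theta+w)$. On $[0,L]$ we have $\Pi=\Pi(0)+O(\delta_1M)$. Integrating the first of Eqs.~\eqref{thetaphi} twice, and using $\int_0^zn\le zn(z)$, we also have
\begin{equation}
\theta(z)=\theta(0)+\Pi(0)\,kn_0\int_0^z\frac{dz'}{n}+O(k^2L^4M).
\end{equation}
The error is independent of how small $n$ becomes. Put $X=kn_0\int_0^Ldz/n=k\ell/2+O(kL)$. Up to $O(\delta_1M)$, the pair $(\theta,\Pi)$ at $z=L$ equals $\theta(0)\,(1,0)$ for even parity and $\Pi(0)\,(X,1)$ for odd parity. In both cases $\sup_{[0,L]}|\theta|\le|\theta(L)|+O(\delta_1M)$.

For $z\ge L$, the function $\xi=(\Pi+i\theta)e^{-ikz}$ obeys $|\xi'|\le Ck(z^{-2}|\xi|+n|w|)$. Gronwall's inequality gives $|\xi(z)-\xi(L)|\le C\delta_1(|\xi(L)|+M)$. It follows that $M\le2|\xi(L)|$, and that the phase of $\xi$ changes by $O(\delta_1)$ beyond $L$. Modulo $\pi$, therefore,
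\[
\alpha_+=\pi/2+O(\delta_1),\qquad \alpha_-=\arctan(k\ell/2)+O(\delta_1).
\]
Equation~\eqref{phases} now gives Eq.~\eqref{Lorentz}.

\subsection{Variational analysis of the low-lying modes}

We prove Theorem 1, with $n=n_R$ and $b=R^{1/4}$. Eliminate $G$ from Eq.~\eqref{BdG}. In each parity sector, the $\ve^2$ are then the min-max values of $\cE/\cD$, where
\begin{equation}
\cE[\theta]=\int_0^\infty n\theta'^2dz,\qquad
\cD[\theta]=\sup_\phi\int_0^\infty n\left(2\theta\phi-\phi'^2-W\phi^2\right)dz .
\end{equation}
In the odd sector, $\theta(0)=\phi(0)=0$. We compare these with the hydrodynamic forms
\begin{equation}
\bar\cE[\Theta]=\int_0^1\bar n\Theta'^2dx+\frac{n_0\Theta(0)^2}{\beta'},\qquad
\bar\cD[\Theta]=\int_0^1\bar\kappa\Theta^2dx,\qquad \beta'=\frac{n_0}{R}\int_0^L\frac{dz}{n}.
\end{equation}
The boundary term is omitted in the even sector. The min-max values of $\bar\cE/\bar\cD$ are $\Omega_{2i}^2$ and $\Omega_{2i+1}(\beta')^2$.

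Put $\rho=R^{5/12}$ and $z_1=R-\rho$. By Lemma 1(a), $n=\bar n\,[1+O(\delta)]$ on $[L,z_1]$.

\emph{End regions.} Let $(I,e,l)$ stand for $([0,L],L,L)$ or $([z_1,\infty),z_1,\rho)$. For $z\in I$, the integral of $n$ from $z$ to the end of $I$ opposite to $e$ is at most $Cl\,n(z)$. On $[0,L]$ this follows from Lemma 1(b,c). On $[z_1,\infty)$ it follows from Lemma 1(b) and from $P\ge2\rho/R$ for $z\ge R+\rho$, which makes $\psi$ decay there within a length $(R/\rho)^{1/2}\le\rho$. Integration by parts and the Schwarz inequality now give
\begin{equation}
\int_In\,[\phi-\phi(e)]^2\le Cl^2\int_In\phi'^2 .
\label{Hardy}
\end{equation}
On the part of $I$ within distance $l/2$ of $e$, $n$ is comparable to $n(e)$ and $W\ge l^{-2}/C$. Together with Eq.~\eqref{Hardy}, this gives $\int_In\phi^2\le Cl^2\int_In(\phi'^2+W\phi^2)$. The contribution of $I$ to $\cD$ is therefore at most
\begin{equation}
Cl^2\int_In\theta^2\le Cl^3n(e)\theta(e)^2+Cl^4\cE[\theta].
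\label{ends}
\end{equation}

\emph{Upper bound on the energies.} Let $\Theta$ lie in the span of the first $i+1$ hydrodynamic eigenfunctions of the given parity. Then $\|\Theta\|_{C^1}^2\le C\bar\cD$, uniformly in $\beta'$. Put $\theta(z)=\Theta(z/R)-\Theta(L/R)+\Theta(0)$ on $[L,z_1]$, and keep $\theta$ constant beyond $z_1$. On $[0,L]$, take $\theta$ constant in the even sector and proportional to $\int_0^zdz'/n$ in the odd sector. Then $R\cE\le(1+C\delta)\bar\cE$.

In $\cD$, choose $\phi=\zeta\theta\bar\kappa/\bar n$. Here $\zeta$ is a piecewise linear cutoff that vanishes outside $[L,z_1]$ and equals one on $[2L,z_1-\rho]$. We have $\int n\phi'^2\le C(L^{-1}+R\rho^{-2})\bar\cD$. The other two terms give $R\bar\cD[1+O(\delta)]$, because $L+\rho\le C\delta R$. Thus $\cD\ge(1-C\delta)R\bar\cD$. The min-max principle yields $R\ve\le(1+C\delta)\Omega$, where $\ve$ and $\Omega$ are the $(i+1)$th values in the sector.

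\emph{Lower bound on the energies.} Given $\theta$, let $\Theta(x)=\theta(Rx)$ for $L\le Rx\le z_1$, extended by constants to $[0,1]$. In the odd sector, the Schwarz inequality gives $\int_0^Ln\theta'^2\ge n_0\Theta(0)^2/(R\beta')$. In both sectors, therefore, $\bar\cE\le(1+C\delta)R\cE$.

The interval $[L,z_1]$ contributes at most $\int n\theta^2/W\le(1+C\delta)R\bar\cD$ to $\cD$. In Eq.~\eqref{ends}, we use $n(z_1)\le C\rho/R$ and
\[
\theta(L)^2\le C(\bar\cD+\bar\cE),\qquad \theta(z_1)^2\le C(\bar\cD+\bar\cE)\ln R .
\]
Since $L^3+(\rho^4/R)\ln R\le C\delta R$ and $L^4+\rho^4\le C\delta R^2$, we obtain
\begin{equation}
\cD\le(1+C\delta)R\bar\cD+C\delta R^2\cE .
\end{equation}
On the span of the first $i+1$ Bogoliubov modes, $\cE\le\ve^2\cD$, and $R\ve\le C$ by the upper bound. Hence $\cD\le(1+C\delta)R\bar\cD$ on this span. The map $\theta\mapsto\Theta$ is thus injective there, and $\bar\cE\le(1+C\delta)R^2\ve^2\bar\cD$. This gives $\Omega\le(1+C\delta)R\ve$.

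\emph{Conclusion.} By Lemma 1(a,c), $\beta'=\beta+O(\delta(1+\beta))$. The eigenfunction expansion of the Green's function of Eq.~\eqref{hydro} gives
\begin{equation}
h(\Omega)=\sum_{j\ge0}\frac{\gamma_j}{\Omega^2-\Omega_{2j}^2},\qquad\gamma_j>0,\qquad\gamma_0=\frac{n_0}{\int_0^1\bar\kappa\,dx}.
\label{poles}
\end{equation}
On $(\Omega_{2i},\Omega_{2i+1}(0)]$, it implies
\[
1+h\le\frac{C}{\Omega^2-\Omega_{2i}^2},\qquad -\Omega^2\frac{dh}{d\Omega^2}\ge\frac{\gamma_i}{\Omega^2-\Omega_{2i}^2}.
\]
Therefore $|d\ln\Omega_{2i+1}/d\beta|\le C/(1+\beta)$. Replacing $\beta'$ by $\beta$ costs a relative error $O(\delta)$, which proves Eq.~\eqref{spectrum}.

At $\ve_{2i+1}$ we have $kb^3=O(\delta)$ and $k\ell/2=Z(\Omega_{2i+1}(\beta))[1+O(\delta)]$. The function $1/(1+Z^2)$ is Lipschitz on bounded intervals of $\Omega$. Equation~\eqref{main1} now follows from Proposition 1.

\subsection{Counting of the modes at fixed energy}

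We prove Theorem 2. Fix a parity and let $\ve\to E$ as $R\to\infty$. Constants may now depend on $E$, and $k,q,\alpha$ refer to the limiting barrier at energy $E$. The number $N(\ve)$ of modes below $\ve$ equals the index, that is, the number of negative eigenvalues, of the form
\begin{equation}
\int_0^\infty\left(|Y'|^2+Y\cdot\cV Y\right)dz,
\end{equation}
with $Y(0)=0$ for odd parity. Indeed, minimizing over $G$ leaves $\cE-\ve^2\cD$.

\emph{Inner region.} In this subsection, $L\ge2b$ is a large number with $kL+\alpha\in\pi/2+\pi\mathbb Z$. We let $R\to\infty$ first and $L\to\infty$ afterwards.

Consider the two solutions of the given parity found in Sec.~\ref{sec:scatt}. After normalization, their data $(Y,Y')$ at $L$ tend to $(e_-,0)$ and $(e_+,qe_+)$ as $L\to\infty$. Hence the Dirichlet problem on $[0,L]$ has no zero eigenvalue; call its index $I_L$. The matrix that maps $Y(L)$ to $Y'(L)$ tends to $qe_+e_+^{\mathsf T}$.

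On $[0,L]$, the coefficients of the trapped problem converge uniformly to those of the tunneling problem. This follows from Lemma 1(c) and the continuous dependence of $n_\infty$ on $V$. For large $R$, the trapped problem thus has the same $I_L$ and a nearby boundary matrix $\mathcal K$. Split $Y$ on $[0,L]$ into a solution and a function vanishing at $L$. The two parts are orthogonal for the form, so $N-I_L$ is the index of
\begin{equation}
Y(L)\cdot\mathcal KY(L)+\int_L^\infty\left(|Y'|^2+Y\cdot\cV Y\right)dz .
\label{outer}
\end{equation}

\emph{Reduction to one channel.} By Lemma 1(a), $\cV$ differs by at most $Cd^{-2}$ from its TF counterpart. With $\bar W=\bar n/\bar\kappa$, the eigenvalues of the latter are
\begin{equation}
Q_\pm(x)=\max(x^2-1,0)+\bar W/2\pm\sqrt{\bar W^2/4+\ve^2}.
\end{equation}
We have $Q_+\ge\ve$, and $Q_-$ has a single zero, at $x_{\rm t}=\sqrt{1+\ve}$. Expand $Y=fe_-+ge_+$ in the local eigenvectors, as in the adiabatic treatment of Ref.~\cite{Diallo}. Their rotation angle $\chi$ satisfies $|\chi'|\le C/R$ and is constant for $z>R$. Moreover,
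\begin{gather*}
|Y'|^2=f'^2+g'^2+2\chi'(fg'-f'g)+\chi'^2(f^2+g^2),\\
|2\chi'(fg'-f'g)|\le\tfrac12g'^2+\tfrac14Eg^2+CR^{-2}(f^2+f'^2)\,\mathbf 1_{z<R}.
\end{gather*}
It follows that the index of Eq.~\eqref{outer} lies between those of the two scalar forms
\begin{equation}
\pm\delta_Lf(L)^2+\int_L^\infty\left[a_\pm f'^2+(Q_-\pm\eta)f^2\right]dz,\qquad a_\pm=1\pm CR^{-2}\mathbf 1_{z<R}.
\label{scalar}
\end{equation}
For the upper sign, restrict to $g=0$. For the lower sign, discard the remaining form in $g$, which is nonnegative for large $L$. Here $\delta_L\to0$ as $L\to\infty$. With $z_2=R\sqrt{1+E/2}$, we can take $\eta=Cd^{-2}+CR^{-2}$ on $[L,z_2]$ and $\eta=CR^{-2}$ beyond $z_2$. In particular, $\int_L^{z_2}\eta\,dz\le C(L^{-1}+R^{-1/3})$.

\emph{Phase of the scalar problem.} Let $f$ be the decaying solution of the equation associated with Eq.~\eqref{scalar}, and put $p=\sqrt{-Q_-}$. Define a continuous phase by $\tan\Phi=-pf/(a_\pm f')$, with $\Phi=j\pi$ at the $j$th zero of $f$ counted from infinity.

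Beyond $z_2$, the equation is that of a harmonic oscillator whose energy is shifted by $O(R^{-2})$. The connection formula at a simple turning point~\cite{Olver} gives $\Phi(z_2)=\int_{z_2}^{Rx_{\rm t}}p\,dz+\pi/4+o(1)$. On $[L,z_2]$, $p$ is bounded below, and direct differentiation gives
\begin{equation}
\Phi'=-p+\frac{p'}{2p}\sin2\Phi+O(\eta).
\end{equation}
On each side of $z=R$, $p'=O(R^{-1})$ and $p''=O(R^{-2})$. One integration by parts, using $\Phi'=-p+O(R^{-1}+\eta)$, shows that the oscillating term integrates to $O(R^{-1})$. Therefore
\begin{equation}
\Phi(L)=RJ(\ve)-kL+\frac\pi4+O(L^{-1})+o(1),\qquad J(\ve)=\int_0^{x_{\rm t}}p\,dx .
\end{equation}
By Sturm's theorem, the index of Eq.~\eqref{scalar} is the number of integers $j\ge0$ with $\Phi(L)>(j+\frac12)\pi+O(\delta_L)$.

Put $\hat\alpha=\pi I_L+\pi/2-kL$, which equals $\alpha$ modulo $\pi$. The two bounds show that $N$ passes from $i$ to $i+1$ at $RJ=(i+\frac34)\pi-\hat\alpha$, up to an error that vanishes in our double limit. Since $N$ does not depend on $L$, neither does $\hat\alpha$ once $L$ is large. We conclude that
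\begin{equation}
RJ(\ve_{2i})=(i+\tfrac34)\pi-\hat\alpha_++o(1),\qquad RJ(\ve_{2i+1})=(i+\tfrac34)\pi-\hat\alpha_-+o(1).
\label{BS}
\end{equation}
For $V=0$, $I_L$ counts the zeros of $\cos kz$ or $\sin kz$ in $(0,L)$, so $\hat\alpha_+=\pi/2$ and $\hat\alpha_-=0$. Equation~\eqref{BS} is then the Bohr-Sommerfeld rule, known for barrier-free condensates from WKB theory~\cite{Csordas}.

The function $J$ is $C^1$, has $J'>0$, and does not depend on the barrier. All the levels in Eq.~\eqref{main2} therefore tend to $E$. After multiplication by $RJ'(E)$, the splitting tends to $\hat\alpha_+-\hat\alpha_-$, the spacing $\ve_{2i+2}-\ve_{2i}$ tends to $\pi$, and the barrier-free splitting tends to $\pi/2$. Equation~\eqref{phases} completes the proof.

\section*{Data availability}

This work is analytical. No experimental or simulation data were generated.

\appendix
\begin{center}{\large Supplemental Information}\end{center}

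These notes contain (i) the estimates on the condensate and (ii) the analysis of the merging heights.

\subsection*{Supplementary Note 1: Condensate profile}

Existence and uniqueness of the positive solution of Eq.~\eqref{GP} are standard (cf.\ Ref.~\cite{BO}). We repeatedly use one fact: at an interior maximum of a ratio $y_1/y_2$ of positive functions, $y_1''/y_1\le y_2''/y_2$. It shows that $n\le n_0$, and that $n$ decreases pointwise when the external potential increases. Note also that $1/C\le F'\le C$ on $[0,n_0]$.

\emph{Proof of (a).} First let $2b\le z_0\le R-R^{1/3}$, and put $D=\frac12\min(z_0,R-z_0)$. On the window $|z-z_0|<D$, let $\zeta=\cos[\pi(z-z_0)/2D]$ and $\bar\psi=\sqrt{\bar n}$. There $\bar n$ is comparable to its value at $z_0$, and
\[
V\le CD^{-2},\qquad|\bar\psi'|\le C\bar\psi/D,\qquad|\bar\psi''|\le C\bar\psi/D^2,\qquad \psi''/\psi=V+F(n)-F(\bar n).
\]

The function $y=\bar\psi\zeta^2$ satisfies $y''/y\ge-CD^{-2}$. Let $\lambda=\max y^2/n$, and suppose $\lambda>1$. At the maximum, $F(\bar n)-F(n)\le CD^{-2}$ and $n\le\bar n/\lambda$. Hence $(1-1/\lambda)\bar n\le CD^{-2}$. At $z_0$ we obtain $n\ge\bar n/\lambda\ge\bar n-CD^{-2}$. If $\lambda\le1$, this bound is immediate.

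The function $y=\bar\psi/\zeta$ satisfies $y''/y\le C(D\zeta)^{-2}$. Let $\lambda=\max n/y^2$, and again suppose $\lambda>1$. At the maximum, $(\lambda-1)\bar n/\zeta^2\le n-\bar n\le C(D\zeta)^{-2}$. At $z_0$ we obtain $n\le\lambda\bar n\le\bar n+CD^{-2}$.

For $z_0\ge R-R^{1/3}$, take instead $D=\frac12(|z_0-R|+R^{1/3})$. On this window, $\psi''/\psi\ge n/C-CD^{-2}$. Comparison with $y=1/\zeta$ gives $n\zeta^2\le CD^{-2}$ at the maximum of $n\zeta^2$, and hence $n\le CD^{-2}$ at $z_0$. Since $\bar n\le CD^{-2}$ at $z_0$ as well, (a) follows.

\emph{Proof of (b).} If $n_\infty$ were not monotone, it would have a local maximum at some $z\ge0$ followed by a lower local minimum. We would have $V+F(n)\le1$ at the first point and $V+F(n)\ge1$ at the second. This is impossible, because $V$ is nonincreasing and $F$ is increasing.

For $z\ge R/2$, the total potential increases. The same argument then excludes a local minimum of $n_R$ followed by a higher local maximum. Such a pair would exist if $n_R'(z)>0$ for some $z\ge3R/4$, since $n_R(R/2)>n_R(z)$ by (a) and $n_R\to0$.

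\emph{Proof of (c).} The ratio $g=\psi_R/\psi_\infty\le1$ obeys
\[
(n_\infty g')'=n_\infty g\left[z^2/R^2+F(n_R)-F(n_\infty)\right]\le n_\infty z^2/R^2 .
\]
Since $g'(0)=0$ and $n_\infty$ is nondecreasing, $g'\le z^3/3R^2$. Thus $g\ge g(L)-L^4/12R^2$ on $[0,L]$. Part (a) gives $g(L)\ge1-CR^{-1/2}$, which proves (c).

\subsection*{Supplementary Note 2: Merging heights}

\emph{General nonlinearity.} Theorem 1, applied with and without the barrier, gives
\[
s_i=\frac{\Omega_{2i+1}(\beta)-\Omega_{2i}}{\Omega_{2i+1}(0)-\Omega_{2i}}+O(\delta).
\]
On $|z|\le\sigma$, comparison with a hyperbolic cosine shows that $\ell$ grows at least exponentially in $\sqrt{V_0}$. Hence $\beta\gg1$ and $s_i<1/2$ for some $V_0=O(\ln^2R)$, which is within the allowed range. Since $s_i=1$ at $V_0=0$, a merging height exists by continuity.

At any merging height, $\beta=\beta_i+O(\delta)$ with $\beta_i=h(\Omega_i^*)>0$. Proposition 1 and Theorem 1 then give Eq.~\eqref{merge}. The length $\ell$ is nondecreasing in $V_0$. Therefore $\beta_i>\beta_j$ implies $V_{{\rm m},i}>V_{{\rm m},j}$ for large $R$.

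We have compared different heights at fixed $\mu$. By Lemma 1(a), the atom number is $2R\int_0^1\bar n\,dx+O(L)$, so holding it fixed instead shifts $\mu$ by a relative amount $O(R^{-3/4})$. Repeat the proof of Lemma 1(c) with this shift in place of $z^2/R^2$. It shows that $n_\infty$ changes on $[0,L]$ by a relative amount $O(L^2R^{-3/4})=O(\delta)$. Corollary 1 is therefore unaffected.

\emph{Quasi-1D nonlinearity.} For Eq.~\eqref{q1D}, put $y=1-x^2$. Then
\[
\bar n=y(y+2r),\qquad\bar\kappa=y+r,\qquad\bar W=y+r-\frac{r^2}{y+r},\qquad
\frac{\gamma_0}{c}=\frac{\sqrt{(1+2r)(1+r)}}{r+2/3}\in\left(\sqrt2,\tfrac32\right).
\]
In particular, $1\le\bar W_y\le2$ and $\bar W_{yy}\le0$.

We first bound the barrier-free frequencies. Equation~\eqref{hydro} reads $-\bar W\Theta''+4x\Theta'=\Omega^2\Theta$. Differentiating it, we find that $\Theta'$ and $\Theta''$ are eigenfunctions, with eigenvalue $\Omega^2$, of
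\[
\mathcal L_1=-\bar W\partial_x^2-(\bar W'-4x)\partial_x+4,\qquad
\mathcal L_2=-\bar W\partial_x^2-(2\bar W'-4x)\partial_x+8-\bar W'',
\]
respectively. These operators are symmetric with weights $\bar n$ and $\bar n\bar W$, and
\[
\mathcal L_1x=(8+2\bar W_y)\,x,\qquad\mathcal L_2x=(12+6\bar W_y-4x^2\bar W_{yy})\,x .
\]

At $\Omega_2$, $\Theta$ has one zero in $(0,1)$, and $\bar n\Theta'$ vanishes at both ends. Hence $\Theta'$ has one sign. Pairing it with $x$ shows that $\Omega_2^2$ is an average of $8+2\bar W_y$. At $\Omega_3=\Omega_3(0)$, $\Theta''$ vanishes at $x=0$ but not identically. Barta's inequality~\cite{Barta}, $\langle f,\mathcal L_2f\rangle\ge\langle f,(\mathcal L_2x/x)f\rangle$ for $f(0)=0$, then applies to $f=\Theta''$. We obtain
\begin{equation}
10\le\Omega_2^2\le12,\qquad\Omega_3^2\ge18 .
\label{freqbounds}
\end{equation}

Since $h(2)=0$, Eq.~\eqref{poles} gives $\sum_{j\ge1}\gamma_j/(\Omega_{2j}^2-4)=\gamma_0/4$ and
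\[
h(\Omega)=(4-\Omega^2)\Bigg[\frac{\gamma_0}{4\Omega^2}+\sum_{j\ge1}\frac{\gamma_j}{(\Omega_{2j}^2-4)(\Omega_{2j}^2-\Omega^2)}\Bigg].
\]
For $0<\Omega<2$, it follows that
\[
1\le\frac{4\Omega^2\,h(\Omega)}{\gamma_0(4-\Omega^2)}\le\frac{\Omega_2^2}{\Omega_2^2-\Omega^2}\le\frac{10}{10-\Omega^2}.
\]
This proves Eq.~\eqref{Zbounds}. At $\Omega_0^*=1$ it gives $3\sqrt2/4<Z_0<5/4$, which is Eq.~\eqref{window}, and also $\beta_0\ge3\gamma_0/4$.

To bound $\beta_1$, we use Sonin's argument~\cite{Szego}. The product $\bar n\bar\kappa$ decreases in $x$, so $\Theta^2+\bar n\Theta'^2/(\Omega^2\bar\kappa)$ increases and is at least $\Theta(0)^2$. For $\Omega_2\le\Omega<\Omega_3$, we have $\Theta(0)\Theta'(0)\ge0$, and integration by parts gives $\int\bar n\Theta'^2\le\Omega^2\int\bar\kappa\Theta^2$. Together these imply $2\int\bar\kappa\Theta^2\ge\Theta(0)^2\int\bar\kappa$. Green's identity then yields
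\[
\frac{d(1/h)}{d\Omega^2}=\frac{\int_0^1\bar\kappa\Theta^2dx}{n_0\Theta(0)^2}\ge\frac1{2\gamma_0}.
\]
By Eq.~\eqref{freqbounds},
\[
\Omega_1^{*2}-\Omega_2^2=\tfrac14\left(\Omega_3^2+2\Omega_2\Omega_3-3\Omega_2^2\right)\ge3\sqrt6-\tfrac92>\tfrac83 .
\]
Integrating from $\Omega_2$, where $1/h=0$, we find $\beta_1<3\gamma_0/4\le\beta_0$.

\emph{Cubic nonlinearity.} Put $f(\nu)=\sqrt{\nu(\nu+1)}$. The frequency $\Omega_i^*$ corresponds to $\nu=2i+t_i$, where $t_i\in(0,1)$ satisfies
\[
\int_0^{t_i}f'(2i+t)\,dt=\int_{t_i}^1f'(2i+t)\,dt .
\]
The function $(\ln f')'=-1/[2\nu(\nu+1)(2\nu+1)]$ is increasing. Hence $f'(2i+t)/f'(2i+t')$ decreases with $i$ whenever $t<t'$, and $t_i$ increases with $i$; this is the comparison argument of Ref.~\cite{Pratt}. The cotangent in Eq.~\eqref{Legendre} is thus positive and decreasing in $i$. So is the ratio of Gamma functions, because $\ln\Gamma$ is strictly convex. Therefore $\beta_i>\beta_{i+1}$ for every $i$.

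\end{document}
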